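# An algebraic model for the topological cyclic homology of every space at every prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hess modelled the mod 2 cohomology of $TC(X;2)$ algebraically, under hypotheses that she verified for odd spheres. We give an explicit integral model for every connected space and every prime, and we recover the action of the Steenrod algebra from it. The key step is a closed formula for the power maps on the coHochschild complex of an arbitrary simplicial set. We also extend the known description of $TC(X;p)$ for simply connected $X$ to spaces whose fundamental group is finite or a $p$-group.

## 1. Introduction

Let $X$ be a connected space, $\mathcal LX$ its free loop space, and $\varphi_r$ the $r$-th power map of $\mathcal LX$. By Bökstedt–Hsiang–Madsen [BHM] (see also [NS, Theorem IV.3.6]), $TC(X;p)$ is the $p$-completion of the homotopy pullback $T_pX$ of
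$$\Sigma\Sigma^\infty_+(\mathcal LX)_{hS^1}\xrightarrow{\ \mathrm{trf}\ }\Sigma^\infty_+\mathcal LX\xleftarrow{\ 1-\varphi_p\ }\Sigma^\infty_+\mathcal LX.\tag{1}$$
The problem is to compute its cohomology from a small complex written in terms of the simplices of $X$.

### Previous results

* Hess [H1, Theorem 3.2.1] obtains $H^*(TC(X;2);\mathbb F_2)$ as a graded vector space, for simply connected $X$ of finite type satisfying three further hypotheses. She verifies all three only for odd spheres. A more general version was announced as joint work with Rognes. To my knowledge it has not appeared.
* Hess [H2] models the power maps integrally on the coHochschild complex when $X$ is a double suspension.
* For simply connected $X$, the paper [BCCGHM] splits $TC(X;p)$, after completion, as $\Sigma^\infty_+X\vee\mathrm{fib}(\mathrm{ev}\circ\mathrm{trf})$, where $\mathrm{ev}:\mathcal LX\to X$ is evaluation. With Jones's theorem [J], this implies an additive algebraic model in the simply connected finite type case. I do not claim that consequence as new.
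* For arbitrary $X$, Rivera [R] and Rivera–Tolosa [RT] model $\mathcal LX$ and its circle action by the coHochschild complex. Fernandez–Rivera–Tradler [FRT] model the inclusion of constant loops.

What has been missing is a formula for the power maps in general, a small model of $TC$ in the presence of a fundamental group, and the Steenrod operations on such a model.

### New results

Call a simplicial set $K$ *grouplike* if every edge is invertible in its fundamental category. Kan complexes and 1-reduced simplicial sets are grouplike, so every homotopy type occurs. Every finite complex has a finite grouplike model, obtained by filling two outer horns for each edge.

Let $(L(K),d,B)$ be the coHochschild mixed complex, recalled in §2. Formula (7) below defines natural chain maps $\lambda_r:L(K)\to L(K)$ for $r\ge2$. With $|z|=2$ and $|s|=1$, put
$$CC(K)=\bigoplus_{i\ge0}L(K)z^i,\qquad Y(K)=CC(K)\oplus sL(K),$$
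$$d(xz^i)=(dx)z^i+(Bx)z^{i-1},\qquad d(sx)=x-\lambda_px-s\,dx,$$
where $z^{-1}=0$.

**Theorem A.** Let $K$ be a connected grouplike simplicial set, $X=|K|$, $p$ any prime, and $G$ any abelian group.

1. There is a natural isomorphism $H_*(L(K);G)\cong H_*(\mathcal LX;G)$. It carries every $\lambda_r$ to $\varphi_r$, and it carries $B$ to the rotation operator up to sign.
2. There are natural isomorphisms
$$H_n(T_pX;G)\cong H_{n+1}(Y(K);G),\qquad H^n(T_pX;G)\cong H^{n+1}(Y(K);G).$$
For $G=\mathbb Z/p^k$ these are the homology and cohomology of $TC(X;p)$.

Let $u$ be the 2-cocycle on $Y(K)$ with value 1 on $xz$ for each degree 0 basis element $x$, and value 0 on all other basis elements.

**Theorem B.** In the same situation, the recursion (8) below, which is independent of $K$, makes $H^*(Y(K);\mathbb F_p)$ an unstable algebra over the Steenrod algebra. As a module over the Steenrod algebra,
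$$H^*(TC(X;p);\mathbb F_p)\cong H^*(Y(K);\mathbb F_p)\cdot U,\qquad |U|=-1,$$
where
$$\mathcal P(aU)=\mathcal P(a)(1+u^{p-1})^{-1}U,\qquad \beta(aU)=\beta(a)U.$$
Here $\mathcal P$ is the total reduced power, or the total square if $p=2$. If $K$ is finite and 1-reduced, then $Y(K)$ has finite rank in each degree, and a finite algorithm computes this module in any finite range of degrees.

For simply connected $X$, the reduced parts of $TC(X;p)$ and of Waldhausen's $A(X)$ agree after $p$-completion [BCCGHM, Du]. Theorem B therefore also computes $H^*(\widetilde A(X);\mathbb F_p)$ with its Steenrod operations.

The last theorem says how much of the power map matters when $\pi=\pi_1X$ is finite. Let $X\to X'$ be the fibrewise $p$-localization over $B\pi$. It preserves $\pi$ and localizes the higher homotopy groups at $p$.

**Theorem C.** Let $X$ be connected. Suppose that $m$ is prime to $p$ and that $g^m$ has $p$-power order for all $g\in\pi$. Such an $m$ exists whenever $\pi$ is finite. Put $\mathcal I=\mathrm{Map}(B\mathbb Z/m,X')$, and let $\psi$ be its automorphism induced by multiplication by $p$ on $\mathbb Z/m$.

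1. The mapping telescope of $\varphi_p$ is mod $p$ homology equivalent to $\mathcal I$. After $p$-completion this gives a map $e:\Sigma^\infty_+\mathcal LX\to\Sigma^\infty_+\mathcal I$, and $TC(X;p)$ is the pullback of
$$\Sigma\Sigma^\infty_+(\mathcal LX)_{hS^1}\xrightarrow{\ e\circ\mathrm{trf}\ }\Sigma^\infty_+\mathcal I\xleftarrow{\ 1-\psi\ }\Sigma^\infty_+\mathcal I.$$
2. If $p\equiv1\pmod m$, then $TC(X;p)\simeq\Sigma^\infty_+\mathcal I\vee\mathrm{fib}(e\circ\mathrm{trf})$ after $p$-completion. In particular, the splitting of [BCCGHM] holds whenever $\pi$ is a $p$-group, finite or not.

We use Koszul signs throughout. Normalized singular chains are denoted $S_*$.

## 2. The formula for the power maps

### 2.1 The cobar category

For an $n$-simplex $\sigma$, write $\sigma_i$ for its $i$-th vertex, and $\sigma_{\le i}$, $\sigma_{\ge i}$ for its front and back faces.

For a semi-simplicial set $K$, let $\tilde\Lambda(K)$ be the following dg category. Its objects are the vertices. It is freely generated by morphisms $[\sigma]:\sigma_0\to\sigma_n$ of degree $n-1$, one for each simplex of dimension $n\ge1$. Composition is written from left to right, and
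$$d[\sigma]=\sum_{0<i<n}(-1)^i\big([\sigma_{\le i}][\sigma_{\ge i}]-[d_i\sigma]\big).$$

Let $I$ be the complex with basis $o,j$ in degree 0 and $t$ in degree 1, with $dt=o-j$. The letters of a word $w:x\to y$ of degree $q$ have $q$ inner vertices in total. Define a chain map $\chi_w:I^{\otimes q}\to\tilde\Lambda(K)(x,y)$ by omitting the inner vertices labelled $o$, cutting at those labelled $j$, and keeping those labelled $t$.

Define $\delta,\theta:I\to I\otimes I$ by
$$\delta o=o\otimes o,\quad\delta j=j\otimes j,\quad\delta t=j\otimes t+t\otimes o,\qquad\theta o=\theta j=0,\quad\theta t=t\otimes t.$$
Then $d\theta+\theta d=\delta^{op}-\delta$. On $I^{\otimes q}$ put
$$\Delta=\delta^{\otimes q},\qquad\Theta=\sum_{i=1}^q(\delta^{op})^{\otimes(i-1)}\otimes\theta\otimes\delta^{\otimes(q-i)},$$
each followed by the shuffle to $I^{\otimes q}\otimes I^{\otimes q}$. These operators commute with face inclusions.

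Set $\Delta w=(\chi_w\otimes\chi_w)\Delta(t^{\otimes q})$, and define $\Theta w$ in the same way. Then $\Delta$ is a coassociative, multiplicative chain map, and
$$d\Theta+\Theta d=\Delta^{op}-\Delta,\qquad\Theta(ab)=\Theta(a)\Delta(b)+(-1)^{|a|}\Delta^{op}(a)\Theta(b).\tag{2}$$
This is the structure found by Baues [Ba] and used in [H1] and [FRT].

For a simplicial set $K$, let $\Lambda(K)$ be the quotient of $\tilde\Lambda(K)$ in which degenerate edges are identities and degenerate simplices of higher dimension are zero.

The operators $d,\Delta,\Theta$ descend to $\Lambda(K)$. To see this, make $I$ a dg algebra with unit $o$, with $j^2=j$ and $jt=tj=t^2=0$. A check on basis elements shows that the product $I\otimes I\to I$ and the augmentation $I\to\mathbb Z$ commute with $\Delta$ and $\Theta$. Let $\sigma=s_i\rho$ have dimension at least 2. In $\Lambda(K)$, the map $\chi_{[\sigma]}$ is $\chi_{[\rho]}$ preceded by the augmentation in the first or last coordinate, or by the product of two adjacent coordinates. Each of these kills the top cell. So $d[\sigma]$, $\Delta[\sigma]$ and $\Theta[\sigma]$ vanish in the quotient.

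### 2.2 The coHochschild complex

For the rest of §2, $\Lambda$ denotes either $\tilde\Lambda(K)$ or $\Lambda(K)$. We present the coHochschild complex by means of derivations, in the manner of [CQ].

Let $R$ be the free graded $\Lambda$-bimodule on symbols $\langle\sigma\rangle\in R(\sigma_0,\sigma_n)$ of degree $n\ge0$. In the normalized case, set $\langle\sigma\rangle=0$ for degenerate $\sigma$. Let $D:\Lambda\to R$ be the degree 1 derivation with $D[\sigma]=\langle\sigma\rangle$. The differential of $R$ is determined by $d\langle x\rangle=0$ for vertices $x$ and by
$$dDa+Dda=a\langle y\rangle-\langle x\rangle a\qquad(a:x\to y).\tag{3}$$
Consequently, a dg bimodule map $R\to Q$ is the same as a family of 0-cycles in the complexes $Q(x,x)$ together with a degree 1 derivation $\Lambda\to Q$ satisfying the analogue of (3).

Written out, the differential is
$$d\langle\sigma\rangle=\sum_{0<i<n}(-1)^i\langle d_i\sigma\rangle+\sum_{0<i\le n}[\sigma_{\le i}]\langle\sigma_{\ge i}\rangle-\sum_{0\le i<n}(-1)^i\langle\sigma_{\le i}\rangle[\sigma_{\ge i}].\tag{4}$$
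It follows that
$$\kappa:R\to R\otimes_\Lambda R,\qquad\kappa\langle\sigma\rangle=\sum_{i=0}^n\langle\sigma_{\le i}\rangle\otimes\langle\sigma_{\ge i}\rangle$$
is a dg bimodule map. Indeed, in $d\kappa\langle\sigma\rangle$ the terms with a letter between the two brackets cancel in pairs, and the remaining terms sum to $\kappa d\langle\sigma\rangle$.

The coHochschild complex is $R\otimes_{\Lambda^e}\Lambda$. It is generated by products $\rho w$ with $\rho\in R(x,y)$ and $w\in\Lambda(y,x)$, subject to
$$(\rho a)w=\rho(aw),\qquad(a\rho)w=(-1)^{|a|(|\rho|+|w|)}\rho(wa).\tag{5}$$
It has a basis of elements $\langle\sigma\rangle w$, where $w$ is a word from $\sigma_n$ to $\sigma_0$. We call it $L(K)$ in the normalized case and $\tilde L(K)$ otherwise.

Set $B(\langle x\rangle w)=Dw$, and $B(\langle\sigma\rangle w)=0$ if $\dim\sigma>0$. Then $B^2=0$. Also $dB+Bd=0$, by (3) and the identity $D(aw)=(-1)^{|a||w|}D(wa)$, which follows from (5).

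### 2.3 The power maps

Write $\boxtimes$ for the tensor product taken separately for each pair of objects, so that $(R\boxtimes\Lambda)(x,y)=R(x,y)\otimes\Lambda(x,y)$. The universal property of $R$ gives two dg bimodule maps.

* The map $f:R\to R\boxtimes\Lambda$ is defined by $f\langle x\rangle=\langle x\rangle\otimes1$ and $fD=(D\otimes1)\Delta$. Here $\Lambda$ acts on both sides of the target through $\Delta$.
* The map $g:R\to\Lambda\boxtimes\Lambda$ is defined by $g\langle x\rangle=1\otimes1$ and $gD=\Theta$. Here $\Lambda$ acts through $\Delta^{op}$ on the left and through $\Delta$ on the right. The required identities are (2).

Applying $\kappa$ and multiplying the values of $g$ and $f$ gives a chain map $\nabla:R\to R\boxtimes\Lambda$ with
$$\nabla\langle\sigma\rangle=\sum_{i=0}^ng\langle\sigma_{\le i}\rangle\cdot f\langle\sigma_{\ge i}\rangle,\qquad\nabla(a\rho b)=\Delta^{op}(a)\nabla(\rho)\Delta(b).\tag{6}$$
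A similar combination of $\Delta$ and $\Theta$ occurs in the constant loop map of [FRT].

Let $\Delta^{(k)}$ be the iterated coproduct with $k$ outputs, and put $\nabla_r=(1\otimes\Delta^{(r-1)})\nabla$. For $\rho\in R(x,y)$, $a_i\in\Lambda(x,y)$ and $w_i\in\Lambda(y,x)$, define
$$\mathrm{tr}(\rho\otimes a_2\otimes\cdots\otimes a_r\,;\,w_1\otimes\cdots\otimes w_r)=\pm\,\rho\,w_1a_2w_2\cdots a_rw_r,$$
with the Koszul sign. The power map is
$$\boxed{\ \lambda_r(\rho w)=\mathrm{tr}\big(\nabla_r\rho\,;\,\Delta^{(r)}w\big).\ }\tag{7}$$

**Proposition 1.** Formula (7) defines a natural chain endomorphism of $\tilde L(K)$ and of $L(K)$.

*Proof.* All maps in (7) are natural chain maps, so we need only check the relations (5). Let $\tau$ move the last tensor factor to the front. For $\alpha\in\Lambda^{\boxtimes r}$, the definition of $\mathrm{tr}$ and (5) give
$$\mathrm{tr}(\mu\alpha;\omega)=\mathrm{tr}(\mu;\alpha\omega),\qquad\mathrm{tr}(\tau(\alpha)\mu;\omega)=(-1)^{|\alpha|(|\mu|+|\omega|)}\mathrm{tr}(\mu;\omega\alpha).$$
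By (6) and coassociativity,
$$\nabla_r(\rho a)=\nabla_r(\rho)\Delta^{(r)}(a),\qquad\nabla_r(a\rho)=\tau(\Delta^{(r)}a)\nabla_r(\rho).$$
Taking $\alpha=\Delta^{(r)}a$ gives both relations. ∎

## 3. Normalization and necklaces

For a map $M\to K$ of semi-simplicial sets, put
$$\tilde L(K;M)=R(M)\otimes_{\tilde\Lambda(M)^e}\tilde\Lambda(K).$$
Its basis consists of the $\langle\sigma\rangle w$ with $\sigma$ a simplex of $M$ and $w$ a word in $K$. Formula (7) and Proposition 1 apply unchanged.

We use two subcomplexes $L'\subset L^+\subset\tilde L$. The complex $L^+$ is spanned by all basis elements except the $\langle x\rangle1$ with $x$ a vertex. The complex $L'$ is spanned by those with $w$ nonempty. We omit $M$ from the notation when $M=K$. The operators $B$ (for $M=K$) and $\lambda_r$ preserve $L^+$, so we can form $CC^+(K)$ and $Y^+(K)$.

Filter these coHochschild complexes by $\dim\sigma$. By (4), $d^0$ is the differential of $w$, up to sign. The differential $d^1$ is the simplicial boundary of $\sigma$, with the two outer faces acting on $w$ by multiplication by an edge. We call this the *skeletal spectral sequence*.

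**Lemma 2.** Let $K$ be a simplicial set, and let $\Lambda^+\subset\tilde\Lambda(K)$ be spanned by the nonempty words. The maps
$$\Lambda^+(x,y)\to\Lambda(K)(x,y),\qquad L'(K)\to L^+(K)\to L(K),\qquad Y^+(K)\to Y(K)$$
are quasi-isomorphisms.

*Proof.* In a nonempty word $w$, replace each letter by the nondegenerate simplex of which it is a degeneracy, and drop the letters that become vertices. The result is a basis word $\bar w$ of $\Lambda(K)$, the *core* of $w$. Filter $\Lambda^+(x,y)$ by the degree of the core, and filter $\Lambda(K)(x,y)$ by degree.

A word with core $\bar w$ is specified by repeating each vertex of $\bar w$ a positive number of times and labelling the copies $t$ (inner) or $j$ (an endpoint of a letter). All copies of an inner vertex of $\bar w$ must be labelled $t$. Cutting at such a copy, or omitting it when it is the only copy, lowers the degree of the core. All other faces preserve the core.

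Let $E=\mathbb Z\langle t,j\rangle$ be the free dg algebra with $dt=1-j$. The summand of the associated graded complex belonging to $\bar w$ is a tensor product, over the vertices of $\bar w$, of the following complexes:

* $\mathbb Z[t]/\mathbb Z\cdot1$ at an inner vertex, where $\mathbb Z[t]=E/EjE$;
* $EjE$ at a vertex between two letters;
* $jE$ at the first vertex and $Ej$ at the last;
* the single factor $jEj$ if $\bar w$ is empty.

The algebra $E$ has homology $\mathbb Z$, since it is the tensor algebra on the contractible complex spanned by $t$ and $1-j$. The quotient $\mathbb Z[t]$ has zero homology, since $dt=1$ there. So each listed factor has homology $\mathbb Z$, generated by $t$, $j$ or $jj$. The product of these generators maps to $\bar w$. This proves the first claim.

On $E^1$ of the skeletal spectral sequence, $L'(K)\to L(K)$ is now the normalization map of the simplicial abelian group
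$$n\mapsto\bigoplus_{\sigma\in K_n}H_*\Lambda(K)(\sigma_n,\sigma_0).$$
It is therefore a quasi-isomorphism.

The quotient $L^+/L'$ has as basis the $\langle\sigma\rangle$ with $n\ge1$ and $\sigma_0=\sigma_n$. Its differential is $\sum_{0<i<n}(-1)^id_i$, and $-s_0$ contracts it. Hence $L'\to L^+$ and $L^+\to L$ are quasi-isomorphisms. The latter commutes with $B$ and $\lambda_p$, which gives the claim for $Y$. ∎

A *necklace* $N$ is obtained from semi-simplicial simplices $\Delta^{n_0},\dots,\Delta^{n_k}$ by gluing the last vertex of each to the first vertex of the next, cyclically (compare [RS]). We require $n_0\ge0$, $n_i\ge1$ for $i\ge1$, and $\sum n_i>0$. Thus $N$ has the homotopy type of a circle.

We call the maps $\Delta^{n_0}\to N$ *models*. A basis element of $L^+(K;M)$ is the same thing as a morphism from a model to $M\to K$. The element corresponding to the identity of a model is called *universal*.

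For any $M\to N$, the complex $L^+(N;M)$ splits by winding number into summands $L^+(N;M)_r$ with $r\ge1$. The universal element has winding number 1. By inspection, $B$ preserves winding numbers and $\lambda_r$ multiplies them by $r$.

**Lemma 3.** The complexes $L^+(N;\Delta^{n_0})_r$ and $CC^+(N)_1$ have the homology of a point. They have finite rank in each degree.

*Proof.* Finiteness is clear. Define a chain map $\varepsilon:L^+(N;M)_r\to C_*(M)$ by sending $\langle\sigma\rangle w$ to $\sigma$ if $|w|=0$, and to 0 otherwise.

For fixed $\sigma$, the words $w$ giving winding number $r$ are the words between two fixed vertices $a\le b$ of the universal cover of $N$. They span a complex $I^{\otimes q}$, with one factor for each vertex strictly between $a$ and $b$ that is not a gluing point. By the skeletal spectral sequence, $\varepsilon$ is a quasi-isomorphism. Taking $M=\Delta^{n_0}$ proves the first claim.

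Taking $M=N$ shows that $L^+(N)_1$ has the homology of a circle. For edges $e_1,\dots,e_l$ going once around $N$, we have
$$\varepsilon B(\langle x\rangle[e_1]\cdots[e_l])=e_1+\dots+e_l.$$
So $B:H_0\to H_1$ is an isomorphism. Filtering $CC^+(N)_1$ by powers of $z$ gives the second claim. ∎

## 4. Comparison with topology

### 4.1 Acyclic models

Write $\|K\|$ for the semi-simplicial realization. For a simplicial set it is naturally equivalent to $|K|$. We compare three algebraic functors $F$ with three space-valued functors $\mathcal F$.

1. $F=L^+(K;M)$ and $\mathcal F=\mathcal L(K;M):=\|M\|\times_{\|K\|}\mathcal L\|K\|$.
2. $F$ is the mapping cylinder $Z$ of $\lambda_r$ on $L^+(K;M)$. It has end inclusions $i_0,i_1$, and $d(sx)=i_0x-i_1\lambda_rx-s\,dx$. The space $\mathcal F$ is the mapping cylinder $\mathcal Z$ of $\varphi_r$ on $\mathcal L(K;M)$.
3. $F=CC^+(K)$ and $\mathcal F=\mathcal C(K):=ES^1\times_{S^1}\mathcal L\|K\|$. In this case the models are the necklaces $N$ themselves.

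Each pair has the following properties.

**(a)** $F$ is free on the models. If $v$ runs through the universal elements of $L^+$, then those of $Z$ are $i_0v$, $i_1v$, $sv$, and those of $CC^+$ are the $vz^i$.

**(b)** A universal element determines a path component of $\mathcal F$ on its model, namely the one containing the corresponding loops of winding number 1. By naturality, every basis element determines a path component. This splits $F$ into subcomplexes $F_c$ indexed by $c\in\pi_0\mathcal F$.

**(c)** On a model, if $c$ is the component of a universal element, then both $F_c$ and $\mathcal F_c$ have the homology of a point.

For $F$, property (c) follows from Lemma 3. For $\mathcal L$ and $\mathcal Z$, it holds because $\mathcal L(N;\Delta^{n_0})\simeq\Omega S^1$ has contractible components. For $\mathcal C$, it holds because the space of loops of winding number 1 in $\|N\|$ is equivalent to a free $S^1$-orbit.

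Let $F'$ be $S_*\mathcal F$, or a tensor power of $F$ or of $S_*\mathcal F$ formed component by component. Call a natural chain map $F\to F'$ *admissible* if it preserves components and augmentations.

By (a)–(c), the acyclic models argument applies. Choose a contraction $h$ of the relevant component of $F'$ on each model. Send a universal element of degree 0 to an element of augmentation 1 in its component. For a universal element $v$ of positive degree, put
$$\Phi(v)=h\,\Phi(dv),\tag{8}$$
and extend by naturality. This constructs an admissible map. The same recursion shows that any two admissible maps are naturally homotopic. It also extends admissible maps and homotopies already given on the two ends of $Z$, or on $L^+\subset CC^+$.

All this holds equally for $C_p$-equivariant maps from $W\otimes F$ to a $p$-th tensor power. Here $W$ is the standard free resolution of $\mathbb Z$ over $\mathbb Z[C_p]$, with generators $e_i$, and the universal elements are the $e_i\otimes v$.

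Choose an admissible map $\gamma_L:L^+\to S_*\mathcal L$. Extend it to admissible maps $\gamma_Z:Z\to S_*\mathcal Z$ and $\gamma_C:CC^+\to S_*\mathcal C$. Composing $\gamma_Z$ with the retraction of $\mathcal Z$ onto its target end gives a natural chain homotopy
$$\gamma_L\lambda_r\simeq(\varphi_r)_*\gamma_L.\tag{9}$$

### 4.2 The comparison maps are equivalences

We use the following form of Adams's theorem, due to Rivera and Zeinalian [RZ] when there is a fundamental group (see also [RT]).

> For a pointed space $(X,x)$, the complexes $\Lambda(\mathrm{Sing}X)(x,x)$ and $S_*(\Omega_xX)$ are naturally quasi-isomorphic. On $H_0$, a word of edges corresponds to the concatenated loop. Moreover, $\Lambda$ sends categorical equivalences of simplicial sets to quasi-equivalences of dg categories.

A quasi-category whose fundamental category is a groupoid is a Kan complex [Jo]. Hence a weak equivalence between grouplike simplicial sets is a categorical equivalence. Together with Lemma 2, this shows that
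$$\Lambda^+(K)(x,x)\to\Lambda(\mathrm{Sing}\|K\|)(x,x)\tag{10}$$
is a quasi-isomorphism for grouplike $K$, as one sees by composing with the map induced by $\|K\|\to|K|$.

**Lemma 4.** The map $\gamma_L$ is a quasi-isomorphism in the following cases:

1. from $L^+(N)_1$ to the chains on the loops of winding number 1, for a necklace $N$;
2. from $L^+(K)$ to $S_*\mathcal L\|K\|$, for grouplike $K$.

*Proof.* In case 2 we may replace $L^+$ by $L'$, by Lemma 2. In both cases we prove the statement for all $M$ over $N$, respectively over $K$.

As functors of $M$, source and target take disjoint unions to sums, skeletal filtrations to colimits, and attachments of simplices to homotopy pushouts. For the target, this holds because evaluation of loops is a fibration. By induction on skeleta, it suffices to treat $M=\Delta^n$.

In case 1, both sides then have the homology of a point, by the proof of Lemma 3.

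In case 2, edges are invertible in $H_0\Lambda(K)$. So the $E^1$ term of the skeletal spectral sequence of $L'(K;\Delta^n)$ is the chain complex of $\Delta^n$ with a coefficient system whose maps are all isomorphisms. The inclusion of a vertex therefore induces a quasi-isomorphism on the source. It does so on the target as well. We are reduced to the map
$$\gamma_L:\Lambda^+(K)(x,x)\to S_*(\Omega_x\|K\|).$$

Its source is a complex of free functors on pointed semi-simplicial sets. Hence the composite of (10) with the natural zigzag in Adams's theorem is represented by a natural chain map. This map agrees with $\gamma_L$ on $H_0$. On the models the target has no higher homology, so the two maps are homotopic. Thus $\gamma_L$ is a quasi-isomorphism. ∎

Let $\xi$ be the line bundle on $\mathcal C$ pulled back from $\mathbb{CP}^\infty$. Let $c_1$ be the pullback of a normalized cocycle generating $H^2(\mathbb{CP}^\infty;\mathbb Z)$. Regard $\mathcal L=\mathcal L\|K\|$ as the fibre of $\mathcal C\to\mathbb{CP}^\infty$ over the base point.

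**Lemma 5.** For grouplike $K$, the map $\gamma_C$ is a quasi-isomorphism. For a suitable choice of the sign of $c_1$, we have $\gamma_C^*c_1=u$. On homology, $\gamma_L$ carries $B$ to the rotation operator up to sign.

*Proof.* The pair $(\mathcal C,\mathcal L)$ is equivalent to the disc and sphere bundle pair of $\xi$, with Thom class $\pm c_1$. So cap product with $c_1$ is a natural quasi-isomorphism $S_*(\mathcal C,\mathcal L)\to S_{*-2}(\mathcal C)$.

Let $\mathrm{sh}:CC^+/L^+\to CC^+$ be the isomorphism $xz^i\mapsto xz^{i-1}$, and put
$$\gamma'=(c_1\cap-)\circ\gamma_C\circ\mathrm{sh}^{-1}:CC^+\to S_*\mathcal C.$$
This map is natural and preserves components.

On the winding number 1 part of a necklace, $\gamma_L$ is a quasi-isomorphism by Lemma 4, and $\gamma_C$ is one by (c). Hence $\gamma'$ is a quasi-isomorphism there, and it multiplies the augmentation by $\pm1$.

The degree 0 models are polygons, and the sign is the same for all of them. Indeed, the $l$-gon and the 1-gon both map with degree 1 to the necklace made of a single $\Delta^l$, as its spine and its long edge. After changing the sign of $c_1$ if necessary, $\gamma'$ is therefore admissible. This gives $\gamma_C^*c_1=u$ and $\gamma'\simeq\gamma_C$.

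We thus obtain a map from the exact sequence
$$H_{n-1}CC^+\to H_nL^+\to H_nCC^+\to H_{n-2}CC^+\to H_{n-1}L^+$$
to the Gysin sequence of $\xi$, given on every term by $\gamma_L$ or $\gamma_C$. Lemma 4, the five lemma and induction on $n$ show that $\gamma_C$ is a quasi-isomorphism.

Finally, the composite $H_nL^+\to H_nCC^+\to H_{n+1}L^+$ is $B$. The corresponding composite in the Gysin sequence is the rotation operator up to sign. This argument applies with any coefficients. ∎

Part 1 of Theorem A follows from (9) and Lemmas 2, 4 and 5.

## 5. Proof of Theorems A and B

Take $r=p$. Let $\mathcal Y$ be obtained by gluing both ends of $\mathcal Z$ to the fibre $\mathcal L\subset\mathcal C$. Thus $\mathcal Y$ is the homotopy coequalizer of $\iota$ and $\iota\varphi_p$, where $\iota:\mathcal L\to\mathcal C$ is the inclusion. Extend the map $\mathcal C\to\mathbb{CP}^\infty$ to $\mathcal Y$ by sending the cylinder to the base point. This extends $\xi$ and $c_1$.

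**Lemma 6.** There is a natural equivalence between $\Sigma T_pX$ and the Thom spectrum $\mathcal Y^{\mathbb C-\xi}$.

*Proof.* Twisting the inclusion of the sphere bundle of $\xi$ into its disc bundle by $\mathbb C-\xi$ gives the standard cofibre sequence for the circle transfer (see for example [Ga, §2]):
$$\Sigma\Sigma^\infty_+\mathcal C\xrightarrow{\ \mathrm{trf}\ }\Sigma^\infty_+\mathcal L\xrightarrow{\ \iota\ }\mathcal C^{\mathbb C-\xi}.$$
The second map uses the trivialization of $\xi$ over the fibre. By (1), $\Sigma T_pX$ is the cofibre of $\iota(1-\varphi_p)$, which is the homotopy coequalizer of $\iota$ and $\iota\varphi_p$. The Thom spectrum functor preserves homotopy colimits of spaces over $\mathbb{CP}^\infty$, so this coequalizer is $\mathcal Y^{\mathbb C-\xi}$. ∎

*Proof of Theorem A, part 2.* The complex $Y^+$ is the pushout of $Z\leftarrow L^+\oplus L^+\to CC^+$. The maps $\gamma_Z$ and $\gamma_C$ therefore glue to a natural map $\gamma:Y^+\to S_*\mathcal Y$.

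The map $\gamma_Z$ is a quasi-isomorphism because both cylinders retract onto their target ends. Lemmas 4 and 5 and the Mayer–Vietoris sequence show that $\gamma$ is one too. With Lemma 2, we have natural quasi-isomorphisms of non-negatively graded free complexes
$$Y(K)\longleftarrow Y^+(K)\xrightarrow{\ \gamma\ }S_*\mathcal Y.$$
Now apply Lemma 6 and the Thom isomorphism for the oriented virtual bundle $\mathbb C-\xi$ of rank 0. The last assertion holds because $p$-completion does not change homology or cohomology with $\mathbb Z/p^k$ coefficients. ∎

*Proof of Theorem B.* Use (8) to construct an admissible equivariant map $W\otimes L^+\to(L^+)^{\otimes p}$. Extend it to $Z$ and to $CC^+$. The extensions glue to an equivariant chain map
$$\Psi:W\otimes Y^+\to(Y^+)^{\otimes p}.$$

Let $\Psi_{\mathrm{top}}$ be the corresponding natural map on singular chains. On each of $L^+$, $Z$ and $CC^+$, the maps $\gamma^{\otimes p}\Psi$ and $\Psi_{\mathrm{top}}(1\otimes\gamma)$ are admissible. Choose an equivariant homotopy between them on $L^+$, and extend it to $Z$ and $CC^+$. These homotopies glue to one on $Y^+$.

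The Steenrod operations on a cocycle $a$ are, up to universal constants, the classes of the cocycles $y\mapsto a^{\otimes p}\Psi(e_i\otimes y)$ [M]. Thus $\gamma$ identifies the operations defined by $\Psi$ with those of $\mathcal Y$. The same argument with an admissible diagonal $F\to F\otimes F$ identifies the cup products.

We have $\gamma^*c_1=u$, by Lemma 5 and because $c_1$ vanishes on the cylinder. The Thom class $U$ of $\mathbb C-\xi$ satisfies $\beta U=0$ and $\mathcal PU=(1+c_1^{p-1})^{-1}U$, for either sign of $c_1$. Lemma 6 and the Cartan formula now give the stated module structure.

Suppose that $K$ is finite and 1-reduced. All generators of $\Lambda(K)$ have positive degree, so $Y(K)$ has finite rank in each degree. By Lemma 3, the contractions needed in (8) can be found by finite linear algebra, independently of $K$. The map $Y^+\to Y$ is a surjective quasi-isomorphism, so mod $p$ cycles representing a homology basis lift to cycles of $Y^+$, and such lifts can be found by enumeration. Evaluating the above cocycles on these lifts computes the operations. ∎

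## 6. Proof of Theorem C

**Step 1: inverting the power map.** Let $\mathrm{Tel}(\mathcal LX)$ be the mapping telescope of $\varphi_p$. The fibre of $\Sigma^\infty_+\mathcal LX\to\Sigma^\infty_+\mathrm{Tel}(\mathcal LX)$ has contractible telescope. So $\varphi_p$ is locally nilpotent on its homotopy groups, and $1-\varphi_p$ is an equivalence on it.

The square formed by $1-\varphi_p$ on $\Sigma^\infty_+\mathcal LX$ and on $\Sigma^\infty_+\mathrm{Tel}(\mathcal LX)$ is therefore a pullback. Pasting it to (1), we may replace both copies of $\Sigma^\infty_+\mathcal LX$ in (1) by $\Sigma^\infty_+\mathrm{Tel}(\mathcal LX)$.

**Step 2: localizing.** The map $X\to X'$ is a homology isomorphism for every local system of $\mathbb F_p$-vector spaces. The map $\Omega X\to\Omega X'$ is a mod $p$ homology isomorphism. By the Serre spectral sequence, so is $\mathcal LX\to\mathcal LX'$, and hence so is the induced map of telescopes.

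**Step 3: reduction to fibres.** Identify $S^1$ with $B\mathbb Z$. Restriction along $B\mathbb Z\to B\mathbb Z/m$ gives a map $\mathcal I\to\mathcal LX'$ over $X'$ that intertwines $\psi$ and $\varphi_p$. Since $\psi$ is invertible, we obtain an equivariant map
$$\mathcal I\simeq\mathrm{Tel}(\mathcal I)\to\mathrm{Tel}(\mathcal LX').$$
Part 1 will follow once this map is shown to be a mod $p$ homology isomorphism. Telescopes commute with homotopy fibres over $X'$. So it suffices to prove the same for
$$J:=\mathrm{Map}_*(B\mathbb Z/m,X')\longrightarrow\mathrm{Tel}(\Omega X').\tag{11}$$

**Step 4: the source of (11).** Fix $g\in\pi$ with $g^m=1$, and let $\tilde X'$ be the universal cover. The part $J_g$ of $J$ lying over the homomorphism $1\mapsto g$ is the fibre of $(\tilde X')^{h\mathbb Z/m}\to\tilde X'$.

The groups $\pi_i\tilde X'$ are $\mathbb Z_{(p)}$-modules, so their higher $\mathbb Z/m$-cohomology vanishes. By induction up the Postnikov tower, the homotopy groups of the homotopy fixed points are the invariants $(\pi_i\tilde X')^g$. Thus $J_g$ is connected. It is nilpotent, being the fibre of a map of simply connected spaces. For $i\ge1$, writing $V=\pi_{i+1}X'$, we have
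$$\pi_iJ_g=V/V^g,\qquad V=V^g\oplus(g-1)V.$$

The component of $g$ in $\Omega X'$ is the fibre of $(\tilde X')^{h\mathbb Z}\to\tilde X'$. Its $i$-th homotopy group is $V$, and the boundary map of this fibration is $\pm(g-1)$. Comparing the two fibrations shows that $\pi_iJ_g$ maps isomorphically onto $(g-1)V$.

**Step 5: the target of (11).** Iterated $p$-th powers carry every element of $\pi$ into the set $\{g:g^m=1\}$, on which the $p$-th power map is bijective. So (11) is a bijection on components.

At the component of $g$, the power map acts on $V$ by $1+g+\dots+g^{p-1}$. On $V^g$ this is multiplication by $p$. On $(g-1)V$ it is invertible: the elements $g$ and $g^p$ generate the same group, so $g-1$ and $g^p-1$ are both invertible there. The same holds at every later stage of the telescope. Therefore
$$\pi_i(\mathrm{Tel}(\Omega X'),g)\cong V^g[1/p]\oplus(g-1)V.$$

On each component, (11) is thus a map of nilpotent spaces with abelian fundamental groups. It is injective on homotopy groups, and the cokernels are uniquely $p$-divisible. It induces isomorphisms on $\mathrm{Ext}(\mathbb Z/p^\infty,\pi_i)$ and $\mathrm{Hom}(\mathbb Z/p^\infty,\pi_i)$. By [BK, Chapter VI], it is an equivalence after $p$-completion and a mod $p$ homology isomorphism. This proves part 1.

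If $p\equiv1\pmod m$, then $\psi$ is the identity, so $1-\psi$ is null and the pullback splits. If $\pi$ is a $p$-group, take $m=1$. Then $\mathcal I=X'$, which is mod $p$ equivalent to $X$. The map $e$ is evaluation, since the map in Step 3 lies over $X'$. This proves part 2. ∎

## 7. Two examples

**The homotopy $\Theta$ cannot be omitted.** Let $K=\Delta^2/\partial\Delta^2$, with vertex $x$ and 2-simplex $\sigma$, and put $v=[\sigma]$. Then
$$\Delta v=v\otimes1+1\otimes v,\qquad\Theta v=v\otimes v,\qquad B(\langle x\rangle v)=\langle\sigma\rangle.$$
The differential of $L(K)$ vanishes mod 2. Formulas (6) and (7) give
$$\nabla\langle\sigma\rangle=\langle\sigma\rangle\otimes1+v\langle x\rangle\otimes v,\qquad\lambda_2\langle\sigma\rangle=\langle\sigma\rangle-\langle x\rangle v^2.$$
By Theorem A, squaring does not fix the class obtained by rotating the generator of $H_1(\mathcal LS^2;\mathbb F_2)$. The dual of the operator used in [H1], which is the identity tensored with the convolution square, does fix $\langle\sigma\rangle$. So already for $S^2$, that operator and $B$ cannot simultaneously model squaring and rotation.

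**A summand produced by the fundamental group.** Let $X=\mathbb{RP}^{2n}$ with $n\ge1$, let $p$ be odd, and take $m=2$. In Serre's splitting
$$\pi_*S^{2n}_{(p)}\cong\pi_{*-1}S^{2n-1}_{(p)}\oplus\pi_*S^{4n-1}_{(p)},$$
the antipodal map acts by $-1$ on the first summand. It acts by $+1$ on the second, which is the image of the Whitehead square.

By Step 4, the component of $\mathcal I$ over the nontrivial homomorphism has universal cover $S^{4n-1}_{(p)}$. Its fundamental group $\mathbb Z/2$ acts trivially on the higher homotopy groups. This component is therefore mod $p$ equivalent to $S^{4n-1}$. By Theorem C, the $p$-completion of $\Sigma^\infty S^{4n-1}$ is a wedge summand of $TC(\mathbb{RP}^{2n};p)$, although $\mathbb{RP}^{2n}$ has the mod $p$ homology of a point.

## References

* [Ba] H.-J. Baues, *The cobar construction as a Hopf algebra*, Invent. Math. 132 (1998).
* [BCCGHM] M. Bökstedt, G. Carlsson, R. Cohen, T. Goodwillie, W. C. Hsiang, I. Madsen, *On the algebraic K-theory of simply connected spaces*, Duke Math. J. 84 (1996).
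* [BHM] M. Bökstedt, W. C. Hsiang, I. Madsen, *The cyclotomic trace and algebraic K-theory of spaces*, Invent. Math. 111 (1993).
* [BK] A. K. Bousfield, D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304 (1972).
* [CQ] J. Cuntz, D. Quillen, *Cyclic homology and nonsingularity*, J. Amer. Math. Soc. 8 (1995).
* [Du] B. I. Dundas, *Relative K-theory and topological cyclic homology*, Acta Math. 179 (1997).
* [FRT] L. Fernandez, M. Rivera, T. Tradler, *An algebraic model for the constant loops map*, arXiv:2411.18726.
* [Ga] S. Galatius, *Mod p homology of the stable mapping class group*, Topology 43 (2004).
* [H1] K. Hess, *An algebraic model for mod 2 topological cyclic homology*, arXiv:math/0412271.
* [H2] K. Hess, *Power maps in algebra and topology*, arXiv:1106.4787.
* [J] J. D. S. Jones, *Cyclic homology and equivariant homology*, Invent. Math. 87 (1987).
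* [Jo] A. Joyal, *Quasi-categories and Kan complexes*, J. Pure Appl. Algebra 175 (2002).
* [M] J. P. May, *A general algebraic approach to Steenrod operations*, in Lecture Notes in Math. 168 (1970).
* [NS] T. Nikolaus, P. Scholze, *On topological cyclic homology*, Acta Math. 221 (2018).
* [R] M. Rivera, *An algebraic model for the free loop space*, arXiv:2210.10096.
* [RS] M. Rivera, S. Saneblidze, *A combinatorial model for the free loop fibration*, Bull. London Math. Soc. 50 (2018).
* [RT] M. Rivera, D. Tolosa, *Cyclic homology of categorical coalgebras and the free loop space*, arXiv:2403.08116.
* [RZ] M. Rivera, M. Zeinalian, *Cubical rigidification, the cobar construction, and the based loop space*, Algebr. Geom. Topol. 18 (2018).
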